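\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\calL}{\mathcal L}
\newcommand{\cl}{\overline}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Loss of weighted regularity]{Loss of weighted regularity in $\C^n$ from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Narzillaev's result that weighted regularity can be lost when the growth parameter increases, even for a smooth plurisubharmonic weight on a polynomially convex, globally pluriregular compact set. Both of his counterexample theorems follow from one family of sets, cut out by the inequality $|w|e^{u(w)+c}\le\re(wz)$, where $u$ is a fixed planar potential. A positive $c$ gives the first theorem, and a negative $c$ gives the second. The numerical constants in both theorems can be replaced by any positive number.
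\end{abstract}
\maketitle

\section{Introduction and main results}

We simplify the counterexamples to preservation of weighted regularity found by Narzillaev \cite{N26}. In this section we fix the notation, state the theorems, and compare the two constructions.

For $\delta>0$, let $\calL_\delta$ consist of the plurisubharmonic functions $v$ on $\C^n$ for which $v(x)-\delta\log^+\norm x$ is bounded above. Let $\calL_\delta^+$ consist of those for which this difference is bounded. Given a non-pluripolar compact set $K$ and a bounded weight $\psi:K\to\R$, put
\[
 V_{\delta,K,\psi}=\sup\{v\in\calL_\delta:v\le\psi\text{ on }K\},\qquad
 F_\delta=V_{\delta,K,\psi}^*,\qquad V_K=V_{1,K,0},
\]
where the star is upper semicontinuous regularization. We call the functions in the supremum competitors. Following \cite{N21,N26}, the contact parameters and the regular parameters are
\begin{align*}
 \Lambda(K,\psi)&=\{\delta>0:V_{\delta,K,\psi}=\psi\text{ on }K\},\\
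 \Lambda_{\reg}(a;K,\psi)&=\{\delta\in\Lambda(K,\psi):F_\delta(a)=\psi(a)\},
 \qquad \Lambda_{\reg}(K,\psi)=\bigcap_{a\in K}\Lambda_{\reg}(a;K,\psi).
\end{align*}
We denote the right derivative of $\delta\mapsto F_\delta(a)$ at $\tau$ by $D_\tau(a)$. It exists by Lemma~\ref{lem:concave}.

Suppose that $\psi$ has an extension in $\calL_\tau^+$ and that $\tau$ is regular at $a$. Alan \cite[Open Problem~3.7]{Alan} asked if every larger parameter must then be regular at $a$. By the following observation from \cite{N26}, this can fail only if $\tau$ is the least contact parameter.

\begin{theorem}\label{thm:rigidity}
Let $\Lambda=\Lambda(K,\psi)$, and let $\Sigma$ be $\Lambda_{\reg}(K,\psi)$ or one of the sets $\Lambda_{\reg}(a;K,\psi)$. If $\Lambda=[\lambda,\infty)$ with $\lambda>0$, then $\Sigma$ is $\varnothing$, $\{\lambda\}$, or $\Lambda$. If $\Lambda=(0,\infty)$, then $\Sigma$ is $\varnothing$ or $\Lambda$.
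\end{theorem}

The main result of \cite{N26} is that the failure does occur. It has two forms, and these are the subject of this paper.

\begin{theorem}\label{thm:first}
Let $n\ge2$, $M>0$, and $Z_n=\{2\}\times\cl\D^{\,n-1}$, where $\D$ is the open unit disk. There is a polynomially convex compact set $K\subset\C^n$ containing $Z_n$, non-pluripolar and non-plurithin at each of its points, whose set of locally pluriregular points is $K\setminus Z_n$. For each $\tau>0$ it carries a weight $\psi_\tau=\Psi_\tau|_K$, with $\Psi_\tau\in C^\infty(\C^n)\cap\calL_\tau^+$, such that
\begin{equation}\label{eq:parameters}
 \Lambda(K,\psi_\tau)=[\tau,\infty),\qquad
 \Lambda_{\reg}(K,\psi_\tau)=\{\tau\},
\end{equation}
the form $dd^c\Psi_\tau$ has rank $n-1$ near $Z_n$, and
\[
 F_\delta(a)-\psi_\tau(a)\ge M(\delta-\tau)\qquad(a\in Z_n,\ \delta>\tau).
\]
\end{theorem}

\begin{theorem}\label{thm:global}
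Let $n\ge2$ and $M>0$. There are a polynomially convex compact set $K\subset\C^n$, non-pluripolar and non-plurithin at each of its points, and a point $a\in K$ with the following properties. The set is globally pluriregular, that is, $V_K^*=0$ on $K$. For each $\tau>0$ it carries a weight $\psi_\tau=\Psi_\tau|_K$, with $\Psi_\tau\in C^\infty(\C^n)\cap\calL_\tau^+$, such that \eqref{eq:parameters} holds, no $\delta>\tau$ is regular at $a$, and
\[
 D_\tau(a)\ge M>0=V_K^*(a).
\]
\end{theorem}

Theorems~1.2 and~1.3 of \cite{N26} are the cases $M=\frac49\log2$ and $M=\frac19(8\log3-4\log2)$, respectively. They are proved there by separate constructions. The first is a product, after \cite[Example~3.16]{Alan}. The second is the union of a ball, a version of Sadullaev's chair \cite{S16}, and infinitely many thin products. Each rests on its own planar set and Green function estimate. Polynomial convexity of the union is obtained by fiberwise separation and polynomial approximation, and its regularity is checked piece by piece with the product formula.

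We replace both constructions by the sets
\[
 K_c=\{(w,z)\in\C\times\cl\D:\ |w|e^{u(w)+c}\le\re(wz)\}\times\cl\D^{\,n-2},
\]
where $u$ is subharmonic, $u(0)=0$, and $u=-\infty$ along a sequence tending to $0$. The defining inequality is plurisubharmonic, so polynomial convexity is automatic. For $w\ne0$ it gives $u(w)+c\le\log|z|$, which takes the place of the Green function estimates. The local properties off $\{w=0\}$ all come from one explicit arc. We need neither the product formula nor the Bedford--Taylor theorem on negligible sets.

Several ingredients are borrowed. The concavity argument for Theorem~\ref{thm:rigidity} is that of \cite{N26}, and we repeat it only for completeness. The radial weight and the shape of the two test functions also come from \cite{N26}. The function $u$ is the textbook example of a discontinuous subharmonic function; see \cite[Section~2.5]{Ransford}. Similar potentials appear in \cite{N26}. Passing regularity from a circle to the disk that it bounds is the idea of Sadullaev's chair. Proving regularity along an analytic arc is the classical accessibility argument; see Ple\'sniak \cite{Plesniak}. Our contribution is the family $K_c$. We do not treat the other results of \cite{N26}, such as the plurifine characterization and the exact derivative formulas.

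Section~\ref{sec:prelim} lists the tools, and Section~\ref{sec:parameters} proves Theorem~\ref{thm:rigidity}. The sets and weights are built in Section~\ref{sec:family}. Theorems~\ref{thm:first} and~\ref{thm:global} are deduced in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We recall three definitions and the classical facts on which the proofs rest. Points of $\C^n$ are written $x=(w,z,y)\in\C\times\C\times\C^{n-2}$, and $y$ is omitted when $n=2$.

Let $a\in K$. The set $K$ is \emph{non-pluripolar at} $a$ if $K\cap B(a,r)$ is non-pluripolar for all $r>0$. It is \emph{locally pluriregular at} $a$ if $V_{K\cap\cl B(a,r)}^*(a)=0$ for all $r>0$; in particular, $V_K^*(a)=0$ at such a point. It is \emph{non-plurithin at} $a$ if $a$ is not isolated in $K$ and $\limsup_{K\setminus\{a\}\ni x\to a}v(x)=v(a)$ for every function $v$ plurisubharmonic near $a$.

\begin{enumerate}[label=\textup{(F\arabic*)}]
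\item\label{F:ae} If $K$ is non-pluripolar, then $F_\delta$ is finite and plurisubharmonic, and it equals $V_{\delta,K,\psi}$ almost everywhere. An inequality between two plurisubharmonic functions that holds almost everywhere holds everywhere \cite[Chapters~2 and~5]{Klimek}.
\item\label{F:ball} $V_{\cl B(b,r)}(x)=\log^+(\norm{x-b}/r)$ \cite[Example~5.1.1]{Klimek}.
\item\label{F:hull} The polynomial hull of a compact set equals its hull with respect to the plurisubharmonic functions on $\C^n$ \cite[Theorem~4.3.4]{Hormander}. Hence a compact set $\{\rho\le0\}$, with $\rho$ plurisubharmonic on $\C^n$, is polynomially convex.
\item\label{F:arc} If $\gamma$ is a real-analytic map from a neighborhood of $0\in\R$ to $\C^n$, and $v$ is plurisubharmonic near $\gamma(0)$, then
\[
 v(\gamma(0))=\limsup_{t\downarrow0}v(\gamma(t)).
\]
Indeed, $\gamma$ extends holomorphically to a disk, on which $v\circ\gamma$ is subharmonic or identically $-\infty$, and a segment is non-thin at its endpoints \cite[Theorem~3.8.3]{Ransford}.
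\end{enumerate}

The only exceptional set that we have to remove is a hyperplane.

\begin{lemma}\label{lem:removal}
If $v\in\calL_\delta$ and $v\le\psi$ on $K\setminus\{w=0\}$, then $v\le F_\delta$ on $\C^n$.
\end{lemma}
\begin{proof}
Take $C$ with $\delta\log|w|-C\le\psi$ on $K$. Then $(1-t)v+t(\delta\log|w|-C)$ is a competitor for $0<t<1$. As $t\downarrow0$, we get $v\le F_\delta$ for $w\ne0$, and hence everywhere by \ref{F:ae}.
\end{proof}

\section{Regular parameters}\label{sec:parameters}

Concavity in the growth parameter gives both the existence of $D_\tau(a)$ and Theorem~\ref{thm:rigidity}.

\begin{lemma}\label{lem:concave}
For each $a\in\C^n$, the function $\delta\mapsto F_\delta(a)$ is nondecreasing and concave on $(0,\infty)$. In particular, it has a finite right derivative at every point.
\end{lemma}
\begin{proof}
Monotonicity holds because $\calL_\delta$ grows with $\delta$. Let $\delta=(1-t)\alpha+t\beta$ with $0<t<1$. Convex combinations of competitors show that $(1-t)V_{\alpha,K,\psi}+tV_{\beta,K,\psi}\le F_\delta$. By \ref{F:ae}, $(1-t)F_\alpha+tF_\beta\le F_\delta$ almost everywhere, and so everywhere.
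\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
For $a\in K$, the concave function $\delta\mapsto F_\delta(a)-\psi(a)$ is nonnegative on the interval $\Lambda$. If it has an interior zero, it attains an interior minimum and is therefore constant. So its zero set is one of those listed, and any intersection of such sets is again on the list.
\end{proof}

\section{A family of compact sets}\label{sec:family}

This section contains everything that the two examples share: the potential, the geometry of $K_c$, and the weight.

\subsection{A planar potential}

Put $p_j=(-2)^{-j}$ for $j\ge1$, let $P=\{0,p_1,p_2,\ldots\}$, and define
\[
 u(w)=\sum_{j\ge1}2^{-j}\log\Bigl|1-\frac w{p_j}\Bigr|
 =\log4+\sum_{j\ge1}2^{-j}\log|w-p_j|.
\]
Thus $u(0)=0$ and $u(p_j)=-\infty$.

\begin{lemma}\label{lem:potential}
The function $u$ is subharmonic on $\C$, and $u(w)=\log|w|+O(1)$ at infinity. On $\C\setminus P$ it is harmonic and not constant on any disk. The function $|w|e^{u(w)}$ is subharmonic and continuous on $\C$.
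\end{lemma}
\begin{proof}
Up to a constant, $u$ is the logarithmic potential of a probability measure on $P$. This gives subharmonicity, the growth, and harmonicity off $P$ \cite[Theorem~3.1.2]{Ransford}. As $\C\setminus P$ is connected and $u$ is unbounded there, $u$ is constant on no disk.

The function $|w|e^{u(w)}$ is the exponential of a subharmonic function, so it is subharmonic. It is continuous at $p_j$ because $u(w)-2^{-j}\log|w-p_j|$ extends harmonically across $p_j$. It is continuous at $0$ because $u$ is bounded above near $0$.
\end{proof}

\subsection{The compact sets}

Fix $c\in\R$, write $g=e^{u+c}$, and put
\[
 \rho(w,z,y)=\max\bigl\{|w|g(w)-\re(wz),\ |z|-1,\ |y_1|-1,\ldots,|y_{n-2}|-1\bigr\}.
\]
This function is continuous and plurisubharmonic on $\C^n$. Set
\[
 K_c=\{\rho\le0\},\qquad \Omega=\{\rho<0\},\qquad
 Z=K_c\cap\{w=0\}=\{0\}\times\cl\D^{\,n-1}.
\]
The open set $\Omega$ is contained in $K_c\setminus Z$. Since $\re(wz)\le|w||z|$, we have the basic inequality
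\begin{equation}\label{eq:basic}
 u(w)+c\le\log|z|\le0\qquad\text{on }K_c\setminus Z.
\end{equation}
Since $g(p_j)=0$, we also have
\begin{equation}\label{eq:poles}
 (p_j,z,y)\in\Omega\qquad\text{if }(z,y)\in\D^{n-1}\text{ and }p_j\re z>0.
\end{equation}

\begin{lemma}\label{lem:geometry}
The set $K_c$ is compact and polynomially convex, and $K_c=\cl\Omega$. It is non-pluripolar and non-plurithin at each of its points, and it is locally pluriregular at each point of $K_c\setminus Z$.
\end{lemma}
\begin{proof}
The closed set $K_c$ is bounded, by \eqref{eq:basic} and the growth of $u$. It is polynomially convex by \ref{F:hull}.

\emph{An arc into $\Omega$.}
Let $x_0=(w_0,z_0,y_0)\in K_c\setminus Z$ and $s_0=z_0w_0/|w_0|$, so that
\[
 g(w_0)\le\re s_0\le|s_0|\le1.
\]
If $g(w_0)<1$, put $\eta=0$. If $g(w_0)=1$, then $w_0\notin P$, and Lemma~\ref{lem:potential} gives
$u(w_0+\zeta)=u(w_0)+\re(\alpha\zeta^k)+O(|\zeta|^{k+1})$ with $\alpha\ne0$ and $k\ge1$. In this case choose $\eta$ with $\alpha\eta^k=-1$. Put $w_t=w_0+t\eta$ and $g_t=g(w_t)$. In both cases $g_t$ is real-analytic near $t=0$, and for small $t>0$ we have $g_t\le g_0$ and $g_t<1$. Define
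\[
 s_t=(1-t)s_0+t\,\frac{1+g_t}2,\qquad
 \gamma(t)=\Bigl(w_t,\ s_t\frac{|w_t|}{w_t},\ (1-t)y_0\Bigr).
\]
The arc $\gamma$ is real-analytic near $0$, and $\gamma(0)=x_0$. For small $t>0$ we have $g_t<\re s_t\le|s_t|<1$, and so $\gamma(t)\in\Omega$.

\emph{Non-pluripolarity.}
The arc shows that $K_c\setminus Z\subset\cl\Omega$. The $p_j$ tend to $0$ with alternating signs, so \eqref{eq:poles} gives $Z\subset\cl\Omega$. Hence $K_c=\cl\Omega$, and $K_c$ contains a ball in every neighborhood of each of its points.

\emph{Local pluriregularity.}
Let $x_0\in K_c\setminus Z$ and $E=K_c\cap\cl B(x_0,r)$. The plurisubharmonic function $V_E^*$ vanishes on the interior of $E$, which contains $\gamma(t)$ for small $t>0$. By \ref{F:arc}, $V_E^*(x_0)=0$.

\emph{Non-plurithinness.}
Every point of $K_c$ is the initial point of a nonconstant real-analytic arc in $K_c$: use a segment at points of $\Omega\cup Z$, and $\gamma$ elsewhere. Such an arc avoids its initial point for small $t>0$, so the claim follows from \ref{F:arc}.
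\end{proof}

\subsection{A smooth weight}

Let $\chi:\R\to\R$ be smooth, convex, and nondecreasing, constant on $(-\infty,-1]$, and equal to $t$ for $t\ge0$. An even mollification of $\max\{t,-1/2\}$ will do. By convexity, $\chi(t)\ge t$ for all $t$. Given $\tau>0$ and a closed ball $A=\cl B(b,r)\subset\Omega$, put
\begin{equation}\label{eq:weight}
 \Psi_\tau(x)=\tau\chi\Bigl(\log\frac{\norm{x-b}}r\Bigr),\qquad
 \psi_\tau=\Psi_\tau|_{K_c},
\end{equation}
where $\Psi_\tau$ is extended to $b$ by its constant value near $b$. Then $\Psi_\tau\in C^\infty(\C^n)\cap\calL_\tau^+$.

\begin{lemma}\label{lem:weight}
We have $\Lambda(K_c,\psi_\tau)=[\tau,\infty)$ and $\tau\in\Lambda_{\reg}(K_c,\psi_\tau)$. The form $dd^c\Psi_\tau$ has rank $n-1$ on the neighborhood $\C^n\setminus A$ of $Z$.
\end{lemma}
\begin{proof}
For $\delta\ge\tau$, the function $\Psi_\tau$ is itself a competitor, so $\delta$ is a contact parameter. For any $\delta$, a competitor $v$ satisfies $v\le\Psi_\tau\le0$ on $A$. By \ref{F:ball},
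\[
 v(x)\le\delta\log\frac{\norm{x-b}}r=\frac\delta\tau\Psi_\tau(x)\qquad(x\notin A).
\]
If $\delta<\tau$, this excludes contact on $Z$, where $\Psi_\tau>0$. If $\delta=\tau$, it shows that $V_{\tau,K_c,\psi_\tau}=\Psi_\tau$ on $\C^n$, and hence $F_\tau=\Psi_\tau$.

Finally, the Levi form of $\log\norm x$ at $x\ne0$ is
$\xi\mapsto(\norm x^2\norm\xi^2-|\langle\xi,x\rangle|^2)/(2\norm x^4)$.
Its kernel is the line $\C x$, which gives the rank.
\end{proof}

\section{The two examples}\label{sec:examples}

It remains to choose the sign of $c$. In both cases the test function is built from $u(w)+M$, which belongs to $\calL_1$ and equals $M$ on $Z$.

\subsection{A linear gap}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Take $c=M$ and $K=K_c$, and define the weight by \eqref{eq:weight} with any closed ball $A\subset\Omega$. By \eqref{eq:basic}, $u(w)+M\le0$ on $K\setminus Z$. Apply Lemma~\ref{lem:removal} first to $u(w)+M$ with the zero weight, and then to $\Psi_\tau+(\delta-\tau)(u(w)+M)$ with the weight $\psi_\tau$. For $a\in Z$ and $\delta>\tau$, this gives
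\[
 V_K^*(a)\ge M,\qquad F_\delta(a)\ge\psi_\tau(a)+M(\delta-\tau).
\]
Thus no point of $Z$ is locally pluriregular, and no $\delta>\tau$ is regular. Lemmas~\ref{lem:geometry} and~\ref{lem:weight} supply the other assertions. Translation by $(2,0,\ldots,0)$ preserves all these properties and moves $Z$ to $Z_n$.
\end{proof}

\subsection{A globally pluriregular compact set}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $c=-M$ and $K=K_c$. Lemma~\ref{lem:geometry} gives polynomial convexity and the two pointwise properties, and it shows that $V_K^*=0$ on $K\setminus Z$.

\emph{Global pluriregularity.}
Since $g(0)=e^{-M}<1$, upper semicontinuity gives $g<1$ near $0$. Let $(0,z,y)\in Z$ with $|z|=1$. For small $t>0$ and $w=t\bar z$, we have $|w|g(w)<t=\re(wz)$. Thus $(t\bar z,z,y)\in K\setminus Z$, and \ref{F:arc} gives $V_K^*(0,z,y)=0$. By the maximum principle in $z$, the nonnegative function $V_K^*$ vanishes on all of $Z$.

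\emph{Loss of regularity.}
Put
\[
 \varepsilon=\tfrac12e^{-2M},\qquad a=(0,\varepsilon,0),\qquad b=(p_2,\varepsilon,0).
\]
As $p_2=1/4>0$, we have $b\in\Omega$ by \eqref{eq:poles}. Define the weight by \eqref{eq:weight} with a ball $\cl B(b,r)\subset\Omega$. Then
\[
 \ell(x):=\tau\log\frac{|w-p_2|}r\le\tau\log\frac{\norm{x-b}}r\le\Psi_\tau(x),
\]
with equality throughout at $a$. On the compact set $K\cap\{|z|\ge2\varepsilon\}$, the ratio $|w-p_2|/\norm{x-b}$ is continuous and less than $1$. Hence $\ell\le\Psi_\tau-\kappa$ on that set for some $\kappa>0$.

On $K\setminus Z$, inequality \eqref{eq:basic} reads
\[
 u(w)+M\le\log\frac{|z|}{2\varepsilon}\le2M,
\]
and the middle term is nonpositive when $|z|\le2\varepsilon$. So for $0<h\le\kappa/(2M)$, the function $\ell+h(u(w)+M)\in\calL_{\tau+h}$ is at most $\psi_\tau$ on $K\setminus Z$. Lemma~\ref{lem:removal} gives
\[
 F_{\tau+h}(a)\ge\psi_\tau(a)+Mh\qquad\bigl(0<h\le\kappa/(2M)\bigr),
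\]
whereas $F_\tau(a)=\psi_\tau(a)$ by Lemma~\ref{lem:weight}. By Lemma~\ref{lem:concave}, $D_\tau(a)\ge M$ and $F_\delta(a)>\psi_\tau(a)$ for all $\delta>\tau$. Together with Lemma~\ref{lem:weight}, this proves \eqref{eq:parameters}.
\end{proof}

The globally pluriregular set of \cite{N26} is not the closure of its interior. Ours is, and for $M>\log4$ it is even the closure of a domain. Indeed, the bounded open set $\{u<M\}$ then contains the disk $\{|w|\le1/2\}\supset P$. It has no second component, since $u$ would be harmonic there with boundary value $M$. The projection to the $w$-plane is an open map of $\Omega$ onto the connected set $\{u<M\}\setminus\{0\}$, and its fibers are convex. Hence $\Omega$ is connected.

\begin{thebibliography}{9}

\bibitem{Alan}
M.~A. Alan, \emph{Weighted regularity and two problems of Sadullaev on weighted regularity}, Complex Anal. Synerg. \textbf{5} (2019). Numbered items are cited as in \cite{N26}.

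\bibitem{Hormander}
L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Klimek}
M.~Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{N21}
N.~Kh. Narzillaev, \emph{Delta-extremal functions in $\C^n$}, J. Sib. Fed. Univ. Math. Phys. \textbf{14} (2021), no.~3, 389--398.

\bibitem{N26}
N.~Kh. Narzillaev, \emph{Weighted regularity and plurithinness in $\C^n$}, arXiv:2609.23530 (2026).

\bibitem{Plesniak}
W.~Ple\'sniak, \emph{$L$-regularity of subanalytic sets in $\R^n$}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 647--651.

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{S16}
A.~Sadullaev, \emph{Pluriregular compacts in $\mathbb P^n$}, Topics in Several Complex Variables, Contemp. Math., vol.~662, Amer. Math. Soc., 2016, pp.~145--156.

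\end{thebibliography}
\end{document}
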